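# Robust Matched Observational Studies Without a Known Dose Link: Consistency, Efficiency, and Phase Transitions

Claude

*Autonomous unpublished manuscript*

## Abstract

A sensitivity analysis for matched pairs with treatment doses rests on a dose link, which describes how an unmeasured confounder acts across the dose scale and which the data cannot identify. Heng, Chiu, and Kang (2024) derived the design sensitivity and Bahadur-Rosenbaum efficiency of a test when this link is known. We remove that assumption. We first show that no test can guard against every smooth link without a severe loss of power. Next, we give an analysis that is valid in finite samples under all monotone links at once, and we derive both robustness measures with no condition on the dose distribution. The formulas extend to arbitrary smooth confounding mechanisms whose total variation $V$ is $o(\sqrt I)$, where $I$ is the number of pairs, and this rate is sharp. For rougher mechanisms, we determine both measures between consecutive phase transitions at $V=I^{1/2},I^{2/3},I^{3/4},\dots$. Finally, one adaptive test attains the largest efficiency among all valid tests in each of these regimes.

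## 1 Introduction

### 1.1 Background: Design Sensitivity and Efficiency with Treatment Doses

Two numbers summarize how well a test withstands unmeasured confounding. The *design sensitivity* (Rosenbaum, 2004) is the level of hidden bias at which the test stops being consistent. Below that level, the *Bahadur-Rosenbaum efficiency* (Rosenbaum, 2015) is the exponential rate at which its worst-case $p$-value vanishes.

For continuous treatments, Zhang, Small, and Heng (2024) obtained the design sensitivity with binary outcomes. Heng, Chiu, and Kang (2024), hereafter HCK, obtained both measures for matched pairs with general outcomes (their Theorems 3.4 and 3.5). They measure hidden bias by the mean $\overline\Gamma$ of the pair-specific odds bounds. Recent extensions with binary treatments cover several outcomes (Frazier, Heng, and Zhou, 2026) and stochastic confounders (Lin, Fogarty, and Xu, 2026).

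### 1.2 Motivation: The Dose Link Is Not Known

The formulas of HCK require the analyst to specify the dose link $\phi$ in the model of Rosenbaum (1989). HCK point out that $\phi$ is not identifiable, and they recommend reporting results for several choices (their Appendices D.1 and D.4). A finite list of links, however, gives no guarantee under a link outside the list. The methods of Zhang and Heng (2024) and Dalal and Tchetgen Tchetgen (2025) likewise prespecify how bias varies with dose.

A separate line of work bounds an average or a quantile of the pair-specific biases and leaves them otherwise free (Hasegawa and Small, 2017; Fogarty and Hasegawa, 2019; Wu and Li, 2025). This lets the largest biases fall on the pairs that matter most to the test, although the bias bound in a dose model depends on the doses alone. We ask what happens between these two extremes.

### 1.3 Our Contributions: Sensitivity Analysis for an Unknown Confounding Mechanism

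- First, we show that validity under every smooth link caps the design sensitivity of every test (Theorem 3.1).
- Second, we derive the design sensitivity and efficiency when the link is unknown and monotone, and when the mechanism is any smooth one with variation $o(\sqrt I)$ (Theorems 3.3 and 3.4). Each equals the infimum of the HCK formula over the permitted mechanisms. The known-link theorems are a special case, under weaker regularity conditions.
- Third, we determine both measures when the variation is $I^\theta$, for every $\theta>0$ outside $\{1/2,2/3,3/4,\dots\}$ (Theorem 3.5). An explicit example shows that every transition occurs and that $o(\sqrt I)$ cannot be relaxed (Proposition 3.7).
- Fourth, we give an adaptive test that is Bahadur-optimal among all valid tests when the mechanism is unknown (Theorem 4.1).

| Confounding mechanism | Consistency and efficiency | Adaptivity |
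|---|---|---|
| One known link | HCK | HCK (finitely many tests) |
| Any monotone link | This work | This work (all tests) |
| Any smooth mechanism with variation at most $V$ | This work | This work (all tests) |

## 2 Review

### 2.1 Matched Pairs and Sign-Score Statistics

Pair $i=1,\dots,I$ has doses $A_i<B_i$ in an interval $\mathcal S$ and outcomes $Y_{i1},Y_{i2}$. Put $W_i=(A_i,B_i,Y_{i1},Y_{i2})$. Let $S_i=1$ if the individual with the larger outcome received the higher dose, and $S_i=0$ otherwise. In a tie, individual 1 counts as having the larger outcome. Under Fisher's sharp null $H_0$, the $W_i$ are fixed and only the $S_i$ are random.

A sign-score statistic is $T=\sum_i q_{I,i}S_i$. The scores $q_{I,i}\ge0$ depend on $W_1,\dots,W_I$ and vanish in pairs with tied outcomes. For power calculations, the $(W_i,S_i)$ are iid copies of $(W,S)\sim F$. We write $\mathbb E_I$ for the average over pairs.

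**Condition 1.** There is an integrable $\psi=\psi(W)\ge 0$ with $\mathbb E_I|q_{I,i}-\psi(W_i)|\xrightarrow{p}0$, and $\mu=E(\psi S)$ satisfies $E\psi/2<\mu<E\psi$.

By the Glivenko-Cantelli theorem, the convergence holds for any continuous function of the dose and outcome ranks. It also holds for the permutation $t$-test with integrable outcomes.

### 2.2 The Sensitivity Model

Given measured confounders $X$ and an unmeasured confounder $u\in[0,1]$, the dose has density proportional to $\eta(z,X)\zeta(z,u)$. We call $\zeta>0$ the *mechanism*. Following HCK, $\mathcal L$ denotes the family of all $C^2$ mechanisms. Rosenbaum's model with link $\phi$ is $\zeta=\exp\{\gamma\phi(z)u\}$, $\gamma\ge0$. Define the pseudometric

$$d_\zeta(a,b)=\max_{u,u'}\log\frac{\zeta(b,u)\zeta(a,u')}{\zeta(a,u)\zeta(b,u')}.$$

Under $H_0$ and exact matching on $X$, the $S_i$ are independent. As the unmeasured confounders vary, the log odds of $S_i=1$ range over exactly $[-x_i,x_i]$, where $x_i=d_\zeta(A_i,B_i)$. The worst-case $p$-value under $\zeta$ is therefore $P_x(T^+\ge T)$. Here $T$ is held fixed, and $T^+$ is a sum of independent variables $q_{I,i}\,\mathrm{Bernoulli}(\operatorname{expit}x_i)$.

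For a set $\mathcal M$ of mechanisms, let $\mathcal X_I=\{(d_\zeta(A_i,B_i))_{i\le I}:\zeta\in\mathcal M\}$. Given $\overline\Gamma\ge1$, a vector $x\in\mathcal X_I$ is *feasible* if $\mathbb E_Ie^{x}\le\overline\Gamma$. A test or $p$-value is *valid* if it controls the Type I error under $H_0$, conditionally on the $W_i$, for all unmeasured confounders and all $\zeta\in\mathcal M$ that give a feasible vector.

### 2.3 Design Sensitivity and Efficiency Under a Known Link

For $x,s\ge0$, let $\kappa(x,s)=\log\{(1+e^{x+s})/(1+e^x)\}$. This function is concave in $x$ and 1-Lipschitz in each argument. For a function $x=x(W)\ge0$, put

$$J(x)=\sup_{t\ge0}\{t\mu-E\kappa(x,t\psi)\}.$$

Let $\Delta=|\phi(B)-\phi(A)|$. HCK assume that $\Delta$ is bounded, that the rank score is smooth and positive, and that $P(S=1\mid\psi)\in(1/2,1)$. They show that the design sensitivity is $Ee^{\gamma_*\Delta}$, where $E\{\psi\operatorname{expit}(\gamma_*\Delta)\}=\mu$. They also show that the exact slope is $2J(\tilde\gamma\Delta)$, where $Ee^{\tilde\gamma\Delta}=\overline\Gamma$.

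## 3 A Link-Free Framework for Robustness

### 3.1 A Negative Result: The Cost of Guarding Against Every Smooth Link

Let $\pi=P(S=1\mid W)$ and $\lambda=|\operatorname{logit}\pi|$.

**Theorem 3.1 (A Ceiling for All Tests).** *Suppose $A$ and $B$ have no atoms. Consider level-$\alpha$ tests that are valid under Rosenbaum's model for every smooth link. If $\overline\Gamma>Ee^{\lambda}$, their power is at most $\alpha+o(1)$.*

All proofs are in Appendix A. The ceiling arises because an oscillating link can assign any bias to any pair. It can be severe. With normal errors and a bounded dose-response curve it is finite, whereas the restricted models below allow infinite design sensitivity (Section 4).

### 3.2 Link-Free Design Sensitivity: Concept and Formulas

We consider three sets of mechanisms.

- $\mathcal M_\phi$ is Rosenbaum's model with the known link $\phi$.
- $\mathcal M_\uparrow$ is the union of the $\mathcal M_\phi$ over all nondecreasing $\phi$.
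- $\mathcal L(V)$ consists of the $\zeta\in\mathcal L$ whose *total variation* $V(\zeta)=\sup_{z_0<\dots<z_n}\sum_jd_\zeta(z_{j-1},z_j)$ is at most $V$.

The model $\mathcal M_\uparrow$ also covers every mechanism with a monotone likelihood ratio. Indeed, if $\zeta(b,u)/\zeta(a,u)$ is nondecreasing in $u$ for $a<b$, then $d_\zeta$ is the increment of the nondecreasing function $\log\{\zeta(\cdot,1)/\zeta(\cdot,0)\}$. The model $\mathcal L(V)$ requires neither a link nor monotonicity.

The exact worst-case $p$-value and its Chernoff bound are

$$p_I=\sup_{x\text{ feasible}}P_x(T^+\ge T),\qquad \hat p_I=\sup_{x\text{ feasible}}\ \inf_{t\ge0}\ \exp\Big\{-tT+\sum_i\kappa(x_i,tq_{I,i})\Big\}.$$

We have $p_I\le\hat p_I$, and both are valid at every sample size. No valid $p$-value that is nonincreasing in $T$ is smaller than $p_I$.

**Proposition 3.2 (Convex Formulation).** *For $\mathcal M_\uparrow$, the set $\mathcal X_I$ consists of the vectors $(g(B_i)-g(A_i))_i$ with $g$ nondecreasing on the observed doses. For $\mathcal L(V)$, it consists of the vectors $(d(A_i,B_i))_i$, where $d$ is a pseudometric on the ordered observed doses with $\sum_jd(z_{(j)},z_{(j+1)})\le V$. In both cases, $\log\hat p_I$ is the maximum of a concave function over a compact convex set.*

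For a class $\mathcal K$ of nonnegative functions of $W$, define

$$\overline\Gamma_*(\mathcal K)=\inf\{Ee^{x}:x\in\mathcal K,\ E(\psi\operatorname{expit}x)\ge\mu\},\tag{1}$$

$$\Upsilon(\mathcal K)=2\inf\{J(x):x\in\mathcal K,\ Ee^{x}\le\overline\Gamma\}.\tag{2}$$

Let $\mathcal K(\mathcal M)$ be the closure of $\{d_\zeta(A,B):\zeta\in\mathcal M,\ Ee^{d_\zeta}<\infty\}$ under the distance $E|e^x-e^{x'}|$. In the cases below, taking the closure changes neither infimum.

**Theorem 3.3 (Link-Free Design Sensitivity).** *Assume Condition 1, and consider any of the following cases.*

*(a) The model is $\mathcal M_\phi$, with $\Delta>0$ almost surely and $Ee^{\gamma\Delta}<\infty$ for all $\gamma$, and $\mathcal K=\mathcal K(\mathcal M_\phi)$.*

*(b) The model is $\mathcal M_\uparrow$, and $\mathcal K=\mathcal K(\mathcal M_\uparrow)$.*

*(c) The model is $\mathcal L(V_I)$, with $V_I\to\infty$ and $V_I=o(\sqrt I)$, and $\mathcal K=\mathcal K(\mathcal L)$.*

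*Then $p_I$ and $\hat p_I$ converge in probability to 0 if $\overline\Gamma<\overline\Gamma_*(\mathcal K)$, and to 1 if $\overline\Gamma>\overline\Gamma_*(\mathcal K)$.*

Case (a) is the HCK formula, now allowing normally distributed doses and unbounded or discontinuous scores. Cases (b) and (c) put no condition on the doses, which may be ordinal, continuous, or mixed.

If $\mathcal S$ is compact, every $\zeta\in\mathcal L$ has finite variation. The single analysis in (c) is then exactly valid under each member of $\mathcal L$ as soon as $V_I\ge V(\zeta)$.

### 3.3 Link-Free Bahadur-Rosenbaum Efficiency

**Theorem 3.4 (Link-Free Exact Slope).** *In each case of Theorem 3.3, and for every $\overline\Gamma\ge1$,*

$$-2I^{-1}\log p_I\xrightarrow{p}\Upsilon(\mathcal K),\qquad -2I^{-1}\log\hat p_I\xrightarrow{p}\Upsilon(\mathcal K).$$

*Moreover, $\Upsilon(\mathcal K)>0$ whenever $\overline\Gamma<\overline\Gamma_*(\mathcal K)$.*

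Thus the worst mechanism can be fitted to the observed data at no asymptotic cost beyond that of the least favorable fixed mechanism. The convex relaxation $\hat p_I$ loses neither design sensitivity nor efficiency.

### 3.4 Rougher Mechanisms: A Staircase of Phase Transitions

Suppose now that $(A,B)$ has a Lebesgue density. Let $\nu$ be the average of the laws of $A$ and $B$. Let $f$ be the density of $(A,B)$ with respect to $\nu\otimes\nu$, extended symmetrically. For $x=x(W)\ge0$, let $\overline x(a,b)$ and $\underline x(a,b)$ be the essential supremum and infimum of $x$ given $\{A,B\}=\{a,b\}$.

For an integer $\ell\ge1$, let $\mathcal K_\ell$ be the class of $x\ge0$ such that, for every $k\ge\ell$,

$$\overline x(z_0,z_k)\le\sum_{r=1}^k\underline x(z_{r-1},z_r)\tag{3}$$

for $\nu^{k+1}$-almost every polygon $(z_0,\dots,z_k)$ with $f>0$ on all $k+1$ sides. Let $\mathcal K_\infty$ be the class of all $x\ge0$. These classes increase with $\ell$. Members of $\mathcal K_1$ depend on the doses only, while members of later classes may also depend on the outcomes.

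**Theorem 3.5 (Phase Transitions).** *Assume Condition 1 and that $(A,B)$ has a density. Under the model $\mathcal L(V_I)$, the conclusions of Theorems 3.3 and 3.4 hold with $\mathcal K=\mathcal K_\ell$ if*

$$V_I/I^{(\ell-1)/\ell}\to\infty\quad\text{and}\quad V_I/I^{\ell/(\ell+1)}\to0.$$

*They hold with $\mathcal K=\mathcal K_\infty$ if $\liminf\log V_I/\log I\ge1$, including the case $V_I=\infty$.*

The thresholds have a simple origin. A mechanism with variation $V$ can distinguish about $V$ dose cells, and the pairs form a random graph on these cells. The triangle inequality constrains the biases only along cycles of this graph. A typical pair lies on a cycle with $k+1$ sides when $I^k\gg V^{k+1}$, the same polynomial scale that governs the diameter of a random graph (Bollobás, 1981).

### 3.5 Closed Forms and Examples

Let $\overline\psi=E(\psi\mid A,B)$. For $\chi\in\{\psi,\overline\psi\}$, let $c>0$ solve $E\{\chi/\max(2,c\sqrt\chi)\}=E\psi-\mu$, and put $G(\chi)=E\max(2,c\sqrt\chi)-1$.

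**Proposition 3.6 (Closed Forms).** *Under the assumptions of Theorem 3.5,*

$$\overline\Gamma_*(\mathcal K_\infty)=G(\psi),\qquad \overline\Gamma_*(\mathcal K(\mathcal M_\uparrow))\ge\overline\Gamma_*(\mathcal K_1)\ge G(\overline\psi).$$

*The last inequality is an equality if $x^\circ=\log\{\max(2,c\overline\psi^{1/2})-1\}$ satisfies $\operatorname{ess\,sup}x^\circ\le2\operatorname{ess\,inf}x^\circ$.*

For the Wilcoxon test under the linear dose-response model of HCK (their Table 2), the design sensitivity with the known identity link is 2.68. Evaluating the closed forms numerically gives about 2.4 in case (c) of Theorem 3.3, and about 2.1 with no bound on the variation.

**Proposition 3.7 (Every Transition Occurs).** *Let $A,B$ be the order statistics of two independent uniform doses, and let $(Y_1,Y_2)$ be independent of $(A,B)$, with $|Y_1-Y_2|$ continuous. Let $q_{I,i}=\psi(W_i)$ indicate that $|Y_{i1}-Y_{i2}|$ exceeds its $(1-\beta)$-quantile, where $0<\beta<1$. Suppose the odds of $S=1$ given $\psi=1$ equal $\Gamma\in(1,\infty)$. Then*

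$$\overline\Gamma_*(\mathcal K_\ell)=\beta\Gamma+(1-\beta)\Gamma^{1/\ell},\qquad \ell=1,2,\dots,\infty.$$

*If $V_I\ge c\sqrt I$ along a subsequence, for some $c>0$, then there is $\overline\Gamma<\Gamma=\overline\Gamma_*(\mathcal K(\mathcal L))$ at which $p_I\xrightarrow{p}1$ along that subsequence.*

The rate in Theorem 3.3(c) therefore cannot be improved.

## 4 An Adaptive Approach Under an Unknown Mechanism

Rosenbaum (2012) and HCK adapt among finitely many statistics, and Howard and Pimentel (2021) adapt among truncations of one score. We combine a dense family of scores. As in Fogarty and Small (2016) and Cohen, Olson, and Fogarty (2020), one pattern of hidden bias must explain all the statistics at once.

Fix increasing finite partitions $\mathcal P_n$ of $\mathbb R^4$ into boxes that generate the Borel sets, and let $\mathcal A$ be the algebra of finite unions of their cells. Enumerate the rational-valued $\mathcal A$-simple functions as $s_1,s_2,\dots$, with positive and negative parts $s_k^\pm$. Define

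$$e_k(x)=\exp\sum_i\big\{s_k^+(W_i)S_i+s_k^-(W_i)(1-S_i)-\kappa(x_i,|s_k(W_i)|)\big\},$$

$$p_I^{\rm ad}=\sup_{x\text{ feasible}}\min\Big\{1,\ \min_{k\le I}2^k/e_k(x)\Big\}.$$

Computing $\log p_I^{\rm ad}$ is again a concave maximization. With $\operatorname{kl}$ denoting the Kullback-Leibler divergence between Bernoulli laws, put

$$J^{\rm opt}(x)=E\operatorname{kl}\{\operatorname{expit}\lambda,\operatorname{expit}(\lambda\wedge x)\},\qquad \Upsilon^{\rm opt}=2\inf\{J^{\rm opt}(x):x\in\mathcal K,\ Ee^x\le\overline\Gamma\}.$$

**Theorem 4.1 (Optimality Among All Tests).** *Take the model and class $\mathcal K$ from Theorem 3.3(b), Theorem 3.3(c), or Theorem 3.5. Condition 1 is not needed.*

*(i) The $p$-value $p_I^{\rm ad}$ is valid, and $-2I^{-1}\log p_I^{\rm ad}\xrightarrow{p}\Upsilon^{\rm opt}$.*

*(ii) Any valid $p$-values $p_I'$ satisfy $P(-2I^{-1}\log p_I'>\Upsilon^{\rm opt}+\epsilon)\to0$ for every $\epsilon>0$.*

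*(iii) Let $\overline\Gamma^{\rm opt}=\inf\{Ee^x:x\in\mathcal K,\ x\ge\lambda\text{ a.s.}\}$. Then $\Upsilon^{\rm opt}>0$ for $\overline\Gamma<\overline\Gamma^{\rm opt}$, and $\Upsilon^{\rm opt}=0$ for $\overline\Gamma>\overline\Gamma^{\rm opt}$.*

For example, let $Y=h(Z)+\varepsilon$, with $h$ bounded and nondecreasing. Suppose that the errors are iid and independent of the doses, and that individuals are labeled at random. In cases (b) and (c), the members of $\mathcal K$ depend on the doses only, and they include all nonnegative multiples of $h(B)-h(A)$.

- With Laplace errors of scale $b$, the essential supremum of $\lambda$ given the doses is $2\{h(B)-h(A)\}/b$. Hence $\overline\Gamma^{\rm opt}=E\exp[2\{h(B)-h(A)\}/b]$, and the dose-response curve itself is the least favorable link.
- With $N(0,\sigma^2)$ errors, $\lambda=\{h(B)-h(A)\}|Y_1-Y_2|/\sigma^2$. Hence $\overline\Gamma^{\rm opt}=\infty$ unless $h(A)=h(B)$ almost surely, although the ceiling $Ee^\lambda$ of Theorem 3.1 is finite.

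## 5 Discussion: Limitations and Future Directions

The dose link need not be specified. Monotonicity suffices, as does a variation bound that grows more slowly than $\sqrt I$.

We have not determined the limits at the critical scales $V_I\asymp I^{\ell/(\ell+1)}$. There, monotonicity in $V$ only places the answer between those for $\mathcal K_\ell$ and $\mathcal K_{\ell+1}$. Our results concern matched pairs and the sharp null, and they exclude interactions between measured and unmeasured confounders. The adaptive test is an asymptotic benchmark, and we make no claim about its power in small samples.

## Appendix A: Proofs

### A.1: Proofs of Theorem 3.1 and Proposition 3.2

*Proof of Theorem 3.1.* Almost surely the $2I$ doses are distinct, so some smooth link has $\phi(A_i)=0$ and $\phi(B_i)=\lambda(W_i)$ for all $i$. Take $\gamma=1$. On the event $\mathbb E_Ie^\lambda\le\overline\Gamma$, the law of the $S_i$ given the $W_i$ under $F$ is then a permitted null law. The conditional power on this event is at most $\alpha$, and the event has probability tending to one. ∎

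The next lemma is a variant of the Fréchet-Kuratowski embedding.

**Lemma S1.** *Let $d$ be a pseudometric on doses $z_1<\dots<z_n$. Some $\zeta\in\mathcal L$ satisfies $d_\zeta=d$ on these doses, $d_\zeta\le\max d$ everywhere, and $V(\zeta)=\sum_jd(z_j,z_{j+1})$. It can be chosen to vary in $z$ only on a prescribed open subinterval of each gap $(z_j,z_{j+1})$.*

*Proof.* The convex set $\{v\in\mathbb R^n:|v_j-v_k|\le d(z_j,z_k)/2\text{ for all }j,k\}$ contains the $2n$ points $\pm d(z_k,\cdot)/2$. Take a smooth curve $v(u)$ in this set through all of them. Then $v_j-v_k$ has range of length exactly $d(z_j,z_k)$.

On $[z_j,z_{j+1}]$, set $\log\zeta(z,u)=\{1-\tau_j(z)\}v_j(u)+\tau_j(z)v_{j+1}(u)$, where $\tau_j$ increases smoothly from 0 to 1 inside the prescribed subinterval. Extend $\zeta$ constantly outside $[z_1,z_n]$. Within the $j$th gap, $d_\zeta(z,z')=|\tau_j(z)-\tau_j(z')|d(z_j,z_{j+1})$, which gives $V(\zeta)$. Two convex combinations of the coordinates of $v(u)$ differ by at most $\max d/2$, which gives the uniform bound. ∎

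*Proof of Proposition 3.2.* The description for $\mathcal M_\uparrow$ is immediate, and that for $\mathcal L(V)$ follows from Lemma S1. Both sets are polyhedra, so the feasible sets are compact and convex. The objective is an infimum of continuous concave functions of $x$. ∎

### A.2: A General Limit Theorem

The argument follows the pattern of variational convergence (Mosco, 1969). We use the strong law for countably many functions only, and we work on an event where it holds for all of them. When a function depends on the sample, $E$ integrates it over an independent $W$.

For vectors $x^I\in[0,\infty)^I$, write $x^I\rightharpoonup x$ if $\mathbb E_I(x^I1_C)\to E(x1_C)$ for all $C\in\mathcal A$.

**Lemma S2.** *Any sequence with $\mathbb E_Ie^{x^I}\le\overline\Gamma$ has a subsequence along which $x^I\rightharpoonup x$ for some $x\ge0$ with $Ee^x\le\overline\Gamma$, and*

$$\limsup\mathbb E_I\kappa(x^I,s)\le E\kappa(x,s)\tag{S1}$$

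*for $s=t\psi$, $t\ge0$, and for all nonnegative $\mathcal A$-simple $s$.*

*Proof.* Choose a subsequence along which $\mathbb E_I(x^I1_C)$ converges for every $C\in\mathcal A$. On each cell $C\in\mathcal P_n$ of positive probability, let $x_n$ equal this limit divided by $P(W\in C)$. Then $(x_n)$ is a martingale, and Jensen's inequality within cells gives $Ee^{x_n}\le\overline\Gamma$. So $x_n\to x$ almost surely and in $L^1$. It follows that $x^I\rightharpoonup x$, and $Ee^x\le\overline\Gamma$ by Fatou's lemma.

Let $\bar s_n=E(s\mid\mathcal P_n)$. Concavity within cells and the Lipschitz property give $\limsup\mathbb E_I\kappa(x^I,s)\le E\kappa(x_n,\bar s_n)+E|s-\bar s_n|$. Let $n\to\infty$. ∎

We use two further facts about such sequences.

First, along a further subsequence, $x^I\wedge M\rightharpoonup x^{(M)}$ for every integer $M$. Since $(y-M)_+\le e^{y-M}$, we have $E(x-x^{(M)})\le\overline\Gamma e^{-M}$. Hence $x^{(M)}\uparrow x$.

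Second, $\mathbb E_I\{H\,(x^I\wedge M)\}\to E(Hx^{(M)})$ for each $H$ in any fixed countable family of bounded functions. This follows by approximating $H$ with $E(H\mid\mathcal P_n)$.

**Lemma S3.** *Assume Condition 1. Let $\mathcal K$ be closed under multiplication by constants in $[0,1]$, and suppose that the following hold.*

*(C) Every sequence of sample sizes has a subsequence along which, almost surely, all weak limit points of feasible vectors lie in $\mathcal K$.*

*(R) For each $x\in\mathcal K$ with $Ee^x<\infty$, there are $x^I\in\mathcal X_I$, depending only on $W_1,\dots,W_I$, with $\mathbb E_I|e^{x^I}-e^x|\xrightarrow{p}0$.*

*(S) If $x\in\mathcal K$ and $Ee^x<\overline\Gamma$, then some $x'\in\mathcal K$ has $x'>x$ almost surely and $Ee^{x'}<\overline\Gamma$.*

*Then the conclusions of Theorems 3.3 and 3.4 hold.*

*Proof.* We first note a consequence of (R):

(R′) For each $x\in\mathcal K$ with $Ee^x\le\overline\Gamma$, there are feasible $x^I$, depending only on the $W_i$, with $\mathbb E_I|x^I-x|\xrightarrow{p}0$.

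If $\overline\Gamma=1$, then $x=0$ and we take $x^I=0$. Otherwise $Ee^{(1-\epsilon)x}\le\overline\Gamma^{1-\epsilon}<\overline\Gamma$. Apply (R) to $(1-\epsilon)x$, let $\epsilon\to0$ slowly, and use the zero vector whenever the result is infeasible.

*Upper bound on $\hat p_I$.* Pass to a subsequence along which (C) and the convergence in Condition 1 hold almost surely. Then $T/I\to\mu$. Let $x^I$ attain $\hat p_I$ within a factor of 2. Every further subsequence has a weak limit point $x\in\mathcal K$ with $Ee^x\le\overline\Gamma$. Applying (S1) for each $t$ gives, along the corresponding sample sizes,

$$\liminf(-I^{-1}\log\hat p_I)\ge J(x)\ge\Upsilon(\mathcal K)/2.\tag{S2}$$

*Lower bound on $p_I$.* Fix $x\in\mathcal K$ with $Ee^x\le\overline\Gamma$, and take $x^I$ from (R′). Put $\omega(t)=E\kappa(x,t\psi)$. Its derivative $\omega'(t)=E\{\psi\operatorname{expit}(x+t\psi)\}$ is continuous and increases strictly to $E\psi>\mu$. Let $t_0$ be the least $t\ge0$ with $\omega'(t)\ge\mu$. Then $J(x)=t_0\omega'(t_0)-\omega(t_0)$.

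For $t>t_0$, let $Q$ give the Bernoulli variables in $T^+$ the log odds $x_i^I+tq_{I,i}$. Under $Q$, the mean of $T^+/I$ tends in probability to $\omega'(t)>\mu$. Its variance tends to zero, because Condition 1 implies $\max_iq_{I,i}/I\xrightarrow{p}0$. Thus $Q(T^+\ge T)\xrightarrow{p}1$. Also,

$$I^{-1}\mathrm{KL}(Q\|P_{x^I})=\mathbb E_I\{tq\operatorname{expit}(x^I+tq)-\kappa(x^I,tq)\}\xrightarrow{p}t\omega'(t)-\omega(t).$$

The data-processing inequality gives $Q(T^+\ge T)\log(1/p_I)\le\mathrm{KL}(Q\|P_{x^I})+\log2$. Let $t\downarrow t_0$ and take the infimum over $x$. This yields $-I^{-1}\log p_I\le\Upsilon(\mathcal K)/2+o_p(1)$. Together with (S2) and $p_I\le\hat p_I$, it proves both slope limits.

*The threshold.* Let $\overline\Gamma<\overline\Gamma_*(\mathcal K)$. The weak limit $x$ in (S2) has $\omega'(0)=E(\psi\operatorname{expit}x)<\mu$, so $J(x)>0$. Since the left side of (S2) tends to $\Upsilon(\mathcal K)/2$, we get $\Upsilon(\mathcal K)>0$, and both $p$-values tend to zero.

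Let $\overline\Gamma>\overline\Gamma_*(\mathcal K)$. By (S), some $x\in\mathcal K$ has $Ee^x<\overline\Gamma$ and $E(\psi\operatorname{expit}x)>\mu$. Then (R′) and Chebyshev's inequality give $p_I\xrightarrow{p}1$. ∎

### A.3: Proofs of Theorems 3.3 and 3.4

We verify (C), (R), and (S). Each class is closed under multiplication by constants in $[0,1]$. In cases (a) and (b), (R) follows from the definition of the closure, the strong law, and a diagonal argument.

**Case (a).** Here $\mathcal K=\{\gamma\Delta:\gamma\ge0\}$. Feasible vectors have the form $\gamma_I\Delta_i$ with $\gamma_I$ bounded, which gives (C). Continuity of $Ee^{\gamma\Delta}$ gives (S).

**Case (b).** Adding $\epsilon(\arctan B-\arctan A)$ gives (S).

For (C), let $x_i^I=g_I(B_i)-g_I(A_i)$ be feasible, with $g_I$ nondecreasing on $\mathbb R$, and suppose $x^I\rightharpoonup x$. By Helly's selection theorem, we may assume that $g_I(z)-g_I(r)$ converges in $[-\infty,\infty]$ for all real $z$ and rational $r$. Taking $r\in(a,b)$ shows that $g_I(b)-g_I(a)$ has a limit $\xi(a,b)\in[0,\infty]$ for all $a<b$. The function $\xi$ is additive over adjacent intervals.

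We claim that $x=\xi(A,B)$. Enumerate the rationals, and let $E_r$ be the event that $r$ is the first one in $(A,B)$. On $E_r$, write

$$x_i^I=\{g_I(B_i)-g_I(r)\}+\{g_I(r)-g_I(A_i)\}.$$

Each term is a nonnegative monotone function of one dose. Truncate each at $M$. By the Glivenko-Cantelli theorem, averages over $C\cap E_r$ converge uniformly over monotone functions with values in $[0,M]$. By bounded convergence, the truncated averages therefore converge to the corresponding expectations for $\xi$.

Each truncation costs at most $\overline\Gamma e^{-M}$. Since $\mathbb E_I(x^I)^2\le2\overline\Gamma$, the Cauchy-Schwarz inequality makes the contribution from outside finitely many $E_r$ uniformly small. Hence $E(x1_C)=E(\xi1_C)$ for all $C\in\mathcal A$, which proves the claim.

Call two doses equivalent if they coincide or if $\xi$ is finite between them. The classes are intervals, and only countably many are nondegenerate. On the $n$th such interval, $\xi$ is the increment of a nondecreasing function. Clip that function to $[-k,k]$, and extend it by $-k$ on the left and $k$ on the right. The sum over $n\le k$ is a bounded nondecreasing link. Its increments increase to $\xi(A,B)$ as $k\to\infty$, because $\xi(A,B)$ is almost surely finite. By dominated convergence, $x\in\mathcal K(\mathcal M_\uparrow)$.

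**Case (c).** A *step pseudometric* is one that depends only on which cells of a finite partition of $\mathcal S$ into intervals contain its arguments. Let $\mathcal C$ be the $L^1$-closure of the functions $d(A,B)$ with $d$ a step pseudometric. It is a convex cone that is closed under truncation.

Every $d_\zeta$ with $\zeta\in\mathcal L$ is continuous, so rounding the doses shows that $\mathcal K(\mathcal L)\subset\mathcal C$. Conversely, given a step pseudometric $d$, choose compact subintervals of its cells that carry almost all of the mass. Lemma S1 gives a $\zeta$ of finite variation with $d_\zeta=d$ on those subintervals and $d_\zeta\le\max d$.

After truncation, it follows that every $x\in\mathcal C$ with $Ee^x<\infty$ is a limit, in the distance $E|e^x-e^{x'}|$, of functions $d_\zeta$ with $V(\zeta)<\infty$. Thus $\mathcal K(\mathcal L)=\{x\in\mathcal C:Ee^x<\infty\}$. Since $V_I\to\infty$, (R) holds. Adding $\epsilon(\arctan B-\arctan A)$ again gives (S).

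For (C), choose $m$ with $V_I=o(m)$ and $m=o(\sqrt I)$. Let $\nu$ be the average of the laws of $A$ and $B$, and $\nu_I$ its empirical version. Cut $\mathcal S$ into at most $2m$ cells, each a single point or an interval of $\nu$-mass at most $1/m$.

Let $d$ be a pseudometric as in Proposition 3.2, truncated at $M$. Let $D_j$ be the $d$-diameter of the observed doses in cell $j$, so that $\sum_jD_j\le V_I$. Let $\overline D_i$ be the sum of the diameters of the cells of $A_i$ and $B_i$. Uniformly in $d$,

$$\mathbb E_I\overline D\le 2V_I/m+2M\sum_j|\nu_I(j)-\nu(j)|\xrightarrow{p}0,\tag{S3}$$

because the last sum has expectation $O(\sqrt{m/I})$.

Represent each occupied cell by one of its observed doses, and each empty cell by any observed dose. This defines a step pseudometric $d'\le M$ with $|d(A_i,B_i)-d'(A_i,B_i)|\le\overline D_i$. For $C\in\mathcal A$, and uniformly in $d$,

$$|\mathbb E_I(1_Cd')-E(1_Cd')|\le M\sum_{j,j'}\big|(\mathbb E_I-E)1\{W\in C,\ A\in\text{cell }j,\ B\in\text{cell }j'\}\big|.$$

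The right side has expectation at most $2Mm/\sqrt I\to0$. Pass to a subsequence along which these countably many limits hold almost surely. Then each $x^{(M)}$ is a weak $L^2$ limit of step pseudometrics. Closed convex sets are weakly closed, so $x^{(M)}\in\mathcal C$. Letting $M\to\infty$ gives (C).

**The closure does not change (1) or (2).** For (1), use (S) to make the constraint strict and then approximate. For (2), replace $x$ by $(1-\epsilon)x$ and then approximate, using $|J(x)-J(x')|\le E|x-x'|$. ∎

### A.4: Proof of Theorem 3.5

The class $\mathcal K_\ell$ is closed under nonnegative scaling, truncation, increasing limits, and addition of positive constants. In particular, (S) holds. In this section, $m$ is a power of 2, and the *cells* are the $m$ consecutive intervals of $\nu$-mass $1/m$.

**Step 1: (C) holds if $V_I=o(I^{\ell/(\ell+1)})$.** Fix $M$ and $k\ge\ell$. Choose $m$ with $V_I=o(m)$ and $m^{k+1}=o(I^k)$. The bound (S3) holds for these cells too.

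Index the sides of a polygon by $r=0,\dots,k$, modulo $k+1$. For each side, fix an orientation that names one of $A,B$ the tail and the other the head. Also fix a set $C_r$ that is the intersection of a member of $\mathcal A$ with $\{f(A,B)\le N\}$, where $N$ is an integer. Let $f_r\le N$ be the density of (tail, head) on the event $W\in C_r$.

A *chain* is a tuple of distinct indices $(i_0,\dots,i_k)$ such that, for all $r$, $W_{i_r}\in C_r$ and the head of $i_r$ lies in the same cell as the tail of $i_{r+1}$. Let $n_{r,i}$ be $m^{k+1}I^{-k}$ times the number of chains with $i_r=i$. Define

$$H_r(W)=1_{C_r}(W)\int\prod_{s\ne r}f_s(z_s,z_{s+1})\,d\nu^{k-1},$$

where $z_r$ and $z_{r+1}$ are the tail and head of $W$, and the other vertices are integrated out. We claim that

$$E|n_{r,1}-H_r(W_1)|\to0.\tag{S4}$$

The conditional mean of $n_{r,1}$ given $W_1$ is $1+o(1)$ times the same expression with each $f_s$ replaced by its averages over products of cells. These averages are bounded by $N$ and converge to $f_s$ in $L^1$, by martingale convergence. So the conditional mean converges to $H_r(W_1)$ in $L^1$.

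For the conditional variance, consider two paths of $k$ pairs that complete pair 1 to a chain. Paths with no common index are independent. There are $O(I^{2k-j})$ choices of two paths with $j\ge1$ common indices. Each of their $2k-j$ pairs falls in specified cells with probability at most $Nm^{-2}$. The first path has $k-1$ free interior cells.

- If $j<k$, the shared pairs determine at least $j$ interior cells of the second path. To see this, fix an unshared side and map each shared side to its endpoint nearer to that side. The contribution to the variance is
$$O\big(m^{2k+2}I^{-2k}\cdot I^{2k-j}\,m^{-2(2k-j)}\,m^{2k-2-j}\big)=O\{(m/I)^j\}.$$
- If $j=k$, all cells of the second path are determined, and the contribution is $O(m^{k+1}/I^k)$.

Both contributions vanish, which proves (S4).

Let $x^I$ be feasible and put $y^I=x^I\wedge M$. Along a chain, the triangle inequality gives

$$y^I_{i_0}\le\sum_{r=1}^ky^I_{i_r}+\sum_{r=0}^k\overline D_{i_r}.$$

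Sum over all chains and multiply by $m^{k+1}I^{-k-1}$. Since $y^I\le M$, $\overline D\le2M$, and $H_r\le N^k$, (S3) and (S4) give, uniformly in $x^I$,

$$\mathbb E_I(H_0y^I)\le\sum_{r=1}^k\mathbb E_I(H_ry^I)+o_p(1).$$

There are countably many choices of $M$, $k$, $N$, orientations, and sets $C_r$. Along a subsequence, all the error terms therefore vanish almost surely. Every weak limit point then satisfies

$$E(H_0x^{(M)})\le\sum_{r=1}^kE(H_rx^{(M)}).\tag{S5}$$

Define a measure $\Lambda$ on tuples $(w_0,\dots,w_k)$ as follows. Give polygons with the chosen orientations the weight $\prod_rf(z_r,z_{r+1})\,d\nu^{k+1}$. Then draw the outcomes on each side independently from their conditional law given the doses. Inequality (S5) says that

$$\int_{C_0\times\dots\times C_k}\Big\{x^{(M)}(w_0)-\sum_{r=1}^kx^{(M)}(w_r)\Big\}\,d\Lambda\le0.$$

On the set where $f\le N$ on all sides, $\Lambda$ is finite, and these rectangles form a generating semiring. The integrand is therefore nonpositive almost everywhere on that set. Varying $N$ and the orientations gives (3) for $x^{(M)}$, because the outcomes on different sides are drawn independently. Hence $x^{(M)}\in\mathcal K_\ell$, and so $x\in\mathcal K_\ell$.

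**Step 2: (R) holds if $V_I/I^{(\ell-1)/\ell}\to\infty$.** By truncation, we may assume that $x\in\mathcal K_\ell$ is bounded by an integer $M\ge1$. Fix $\delta\in(0,1)$ and put $K=\lceil M/\delta\rceil$. We first turn (3) into an inequality with no exceptional polygons, by the density argument familiar from removal lemmas (Lovász, 2012).

Color each dose pair with $0<f\le N$ by $(\lfloor2\overline x/\delta\rfloor,\lfloor2\underline x/\delta\rfloor)$. There are finitely many colors. Cut $\mathcal S$ into $n$ *coarse* intervals of equal $\nu$-mass, with $n$ a power of 2. Call a value $w$ of $W$ *good* if:

- its dose pair is colored, and $\underline x\le x(w)\le\overline x$ at that dose pair; and
- its color fills more than a fraction $K/(K+1)$, under $\nu\otimes\nu$, of the coarse square containing its dose pair.

By martingale convergence, we can fix $N$ and $n$ so that $W$ is good with probability greater than $1-\delta$.

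Suppose that good values $w_0,\dots,w_k$, with $k\ge\ell$, form a closed polygon of coarse intervals. Then

$$x(w_0)\le\sum_{r=1}^k\{x(w_r)+\delta\}.\tag{S6}$$

This is trivial if $k>K$. If $k\le K$, draw the $k+1$ vertices independently from $\nu$ restricted to their coarse intervals. By the union bound, with positive probability every side has the color of the corresponding $w_r$. Some such polygon satisfies (3). Therefore $x(w_0)\le\sum_{r\ge1}x(w_r)+(k+1)\delta/2$, which implies (S6).

Now let $m$ be the largest power of 2 with $m(M+1)\le V_I$. For large $I$, the $m$ cells refine the coarse intervals. Form a multigraph on the cells, in which each good pair $i$ is an edge of length $x(W_i)+\delta$. Let $d$ be its shortest-path distance, truncated at $M+1$, and regard $d$ as a pseudometric on the doses. Its consecutive distances sum to at most $V_I$, so $x^I_i=d(A_i,B_i)$ defines a member of $\mathcal X_I$.

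For a good pair, $x_i^I\le x(W_i)+\delta$. By (S6), also $x_i^I\ge x(W_i)$, unless its two cells coincide or are joined by a path of $k<\ell$ other good pairs. The first exception has probability $O(1/m)$. The expected number of paths in the second is $O(I^km^{-k-1})$, which tends to zero for $k\le\ell-1$. Hence

$$\mathbb E_I|e^{x^I}-e^x|\le2\delta e^{M+1}+o_p(1).$$

Letting $\delta\to0$ slowly gives (R).

**Step 3: The last regime.** For $\mathcal K_\infty$, (C) and (S) are trivial. For any $x\ge0$, the function $(x\wedge M)+\delta$ lies in $\mathcal K_\ell$ once $\ell\delta\ge M+\delta$. If $\liminf\log V_I/\log I\ge1$, then $V_I\ge I^{\ell/(\ell+1)}$ eventually for every $\ell$. Step 2 therefore gives (R).

Lemma S3 completes the proof. ∎

### A.5: Proofs of Propositions 3.6 and 3.7

*Proof of Proposition 3.6.* As $c$ increases from 0 to $\infty$, the expectation defining $c$ decreases continuously from $E\psi/2$ to 0. So $c$ exists by Condition 1.

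Put $v=1+e^x\ge2$. The constraint in (1) is $E(\chi/v)\le E\psi-\mu$, with $\chi=\psi$ in general and $\chi=\overline\psi$ when $x$ depends only on the doses. The function $v^\circ=\max(2,c\sqrt\chi)$ minimizes $v+c^2\chi/v$ pointwise over $v\ge2$, and it meets the constraint with equality. Hence $Ev\ge Ev^\circ$ for every $v$ satisfying the constraint.

This proves the formula for $\mathcal K_\infty$ and the lower bound for $\mathcal K_1$. Increments of monotone links satisfy (3) for all $k\ge1$. So does $x^\circ$ under the stated condition. ∎

*Proof of Proposition 3.7.* Let $x\in\mathcal K_\ell$ satisfy the constraint in (1), with $Ee^x<\infty$. Put $a=E(x\mid\psi=1)$ and $b=E(x\mid\psi=0)$. Concavity of expit on $[0,\infty)$ gives $a\ge\log\Gamma$. For finite $\ell$, integrating (3) with $k=\ell$ over independent uniform vertices gives $a\le\ell b$. By Jensen's inequality, $Ee^x\ge\beta\Gamma+(1-\beta)\Gamma^{1/\ell}$. Equality holds for $x=\{\psi+(1-\psi)/\ell\}\log\Gamma$, which lies in $\mathcal K_\ell$. Theorems 3.3(c) and 3.5 together give $\overline\Gamma_*(\mathcal K(\mathcal L))=\overline\Gamma_*(\mathcal K_1)=\Gamma$.

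For the last claim, take $\Gamma'\in(\Gamma,2\Gamma)$ and $m=\lfloor c\sqrt I/\log(2\Gamma)\rfloor$ equal cells. Give two distinct cells the distance $\frac12\log\Gamma'$ if exactly one pair joins them and that pair has $\psi=0$. Give all other distinct cells the distance $\log\Gamma'$. This defines a pseudometric on the doses whose consecutive distances sum to at most $V_I$.

Each pair joins two given distinct cells with probability $2/m^2$. By Chebyshev's inequality, the fraction of pairs at the smaller distance tends in probability to

$$\rho=(1-\beta)\exp\{-2\log^2(2\Gamma)/c^2\}>0.$$

The fraction of pairs inside a single cell tends to zero. The mean bias thus tends to $\Gamma'-\rho(\Gamma'-\sqrt{\Gamma'})$, which is below $\Gamma$ when $\Gamma'$ is close to $\Gamma$. Meanwhile, $T^+/I$ tends to $\beta\Gamma'/(1+\Gamma')>\mu$. So $p_I\xrightarrow{p}1$ at any $\overline\Gamma$ strictly between the limiting mean bias and $\Gamma$. ∎

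### A.6: Proof of Theorem 4.1

Properties (C) and (R′) were established without using Condition 1.

*Validity.* Under $H_0$ with true vector $x$, both values of $S_i$ have probability at most $\operatorname{expit}x_i$. Hence $e_k(x)$ has mean at most one. Markov's inequality and a union bound give $P(p_I^{\rm ad}\le\alpha)\le\sum_k2^{-k}\alpha=\alpha$.

*Attainment.* Argue as for (S2), using (S1) with $s=|s_k|$. For a weak limit point $x\in\mathcal K$ of near-maximizers, we obtain

$$\liminf(-I^{-1}\log p_I^{\rm ad})\ge\sup_kE\{s_k^+\pi+s_k^-(1-\pi)-\kappa(x,|s_k|)\}.$$

The expectation is $L^1$-continuous in the score, and the $s_k$ are dense in $L^1$. We may therefore use the score with the sign of $\pi-1/2$ and magnitude $(\lambda-x)_+\wedge M$. The function $t\mapsto t\operatorname{expit}\lambda-\kappa(x,t)$ increases on $[0,(\lambda-x)_+]$, with supremum $\operatorname{kl}\{\operatorname{expit}\lambda,\operatorname{expit}(\lambda\wedge x)\}$. Monotone convergence as $M\to\infty$ gives

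$$\liminf(-I^{-1}\log p_I^{\rm ad})\ge J^{\rm opt}(x)\ge\Upsilon^{\rm opt}/2.\tag{S7}$$

*Optimality.* We use the change of measure of Bahadur (1967) and Raghavachari (1970). Fix $x\in\mathcal K$ with $Ee^x\le\overline\Gamma$, and take $x^I$ from (R′). Let $Q_I$ keep the law of the $W_i$ and make the $S_i$ conditionally independent, with log odds equal to $\operatorname{logit}\pi(W_i)$ clipped to $[-x_i^I,x_i^I]$. Given the $W_i$, this is a permitted null law, so $Q_I(p_I'\le a)\le a$ for all $a$.

Let $L_I$ be the likelihood ratio of $F^I$ to $Q_I$. Bernoulli log probabilities are 1-Lipschitz in the log odds, so replacing $x_i^I$ by $x(W_i)$ changes $I^{-1}\log L_I$ by $o_p(1)$. The law of large numbers then gives $I^{-1}\log L_I\xrightarrow{p}J^{\rm opt}(x)$. Consequently,

$$P\big(p_I'\le e^{-I\{J^{\rm opt}(x)+2\epsilon\}}\big)\le e^{-I\epsilon}+P\big(\log L_I>I\{J^{\rm opt}(x)+\epsilon\}\big)\to0.$$

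Taking the infimum over $x$ proves (ii). Applying (ii) to $p_I^{\rm ad}$ and using (S7) proves (i).

By (i) and (S7), the weak limit in (S7) attains the infimum defining $\Upsilon^{\rm opt}$. Since $J^{\rm opt}(x)=0$ exactly when $x\ge\lambda$ almost surely, (iii) follows. ∎
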